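\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[mathscr]{euscript}
\usepackage[left=1.3in,right=1.3in,top=1in,bottom=1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\J}{{\mathscr{J}}}
\newcommand{\dd}{{\mathrm{d}}}
\newcommand{\EC}{{\mathrm{EC}}}
\newcommand{\eqdef}{\overset{\mathrm{def}}=}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{defi}{Definition}

\begin{document}

\title[Ballistic Transport via the Magic Formula]{Ballistic Transport for Limit-Periodic Jacobi Matrices via the Magic Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of Fillman's theorem that a Jacobi matrix with exponentially good periodic approximants has an asymptotic velocity and exhibits ballistic transport. Commuting the identity $\Delta(\J)=S^q+S^{-q}$ with the position operator produces one norm inequality, from which both the existence and the injectivity of the velocity follow. The argument is self-contained and needs no Floquet decomposition and no estimates on spectral bands. It also shows that the velocity is injective on all of $\ell^2(\Z)$, rather than only on $\ell^1(\Z)$.
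\end{abstract}

\maketitle

\section{Introduction}

\subsection{Limit-Periodic Jacobi Matrices}

This note concerns the spreading of wave packets $e^{-it\J}\varphi$, where $\J$ is a \emph{Jacobi matrix} on $\ell^2(\Z)$:
\[
(\J\varphi)_n=a_{n-1}\varphi_{n-1}+b_n\varphi_n+a_n\varphi_{n+1}.
\]
The sequences $a$ and $b$ are real and bounded, with $\inf_n a_n>0$. We write $\J\in\mathcal J(R)$ when $\|\J\|\le R$ and $\inf_n a_n\ge R^{-1}$. In that case $R^{-1}\le a_n\le R$ and $|b_n|\le R$, so only $R\ge1$ needs to be considered.

Let $(X\varphi)_n=n\varphi_n$ be the position operator on its maximal domain $D(X)$, and put
\[
X_\J(t)\eqdef e^{it\J}Xe^{-it\J}.
\]
A particularly strong form of ballistic transport is the existence of an \emph{asymptotic velocity}, that is, a bounded self-adjoint operator $Q_\J$ with
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}\frac1tX_\J(t)\varphi=Q_\J\varphi
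\quad\text{for all }\varphi\in D(X),
\end{equation}
together with $Q_\J\varphi\ne0$ for nonzero $\varphi\in D(X)$. Damanik, Lukic, and Yessen \cite{DLY} established this for periodic $\J$, following work of Asch and Knauf \cite{AK} in the continuum.

Coarser information is carried by the moments and their transport exponents,
\[
|X|^p_\varphi(t)\eqdef\sum_{n\in\Z}(|n|^p+1)\big|(e^{-it\J}\varphi)_n\big|^2,
\qquad
\beta^+_\varphi(p)\eqdef\limsup_{t\to\infty}\frac{\log|X|^p_\varphi(t)}{p\log t},
\]
with $\beta^-_\varphi(p)$ the corresponding $\liminf$. Here $p>0$, and $\varphi$ is a nonzero element of the space $\mathcal S$ of sequences that decay faster than every power. The survey \cite{DMY} compares these and other notions of ballistic transport.

Fillman \cite{F} carried the periodic result over to the following class of operators.

\begin{defi}
Let $\eta>0$. A Jacobi matrix $\J$ belongs to $\EC(\eta)$ if there are integers $1\le q_1<q_2<\cdots$, each dividing the next, and Jacobi matrices $\J_n$ with $q_n$-periodic coefficients such that
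\[
\lim_{n\to\infty}e^{\eta q_{n+1}}\|\J-\J_n\|=0.
\]
\end{defi}

Our purpose is to give a simple proof of his main result, \cite[Theorem~1.1]{F}, in a slightly stronger form.

\begin{theorem}\label{t:main}
Let $R\ge1$ and $\eta_0=8\log(20R^2)$. For every $\J\in\mathcal J(R)\cap\EC(\eta_0)$, there is a bounded self-adjoint operator $Q_\J$ that satisfies \eqref{eq:limit} and has $\ker(Q_\J)=\{0\}$. Consequently, $\beta^\pm_\varphi(p)=1$ whenever $\varphi\in\mathcal S\setminus\{0\}$ and $p>0$.
\end{theorem}

\begin{remark}
Let us relate the theorem to the literature.
\begin{enumerate}
\item The statement about the kernel in \cite{F} is $\ker(Q_\J)\cap\ell^1(\Z)=\{0\}$. That paper also deduces from the theorem a lower bound on the Lieb--Robinson velocity of limit-periodic XY chains.

\item Han and Gomez Solis \cite{HGS} obtained \eqref{eq:limit} and injectivity on $\ell^1(\Z)$ under the weaker hypothesis $q_{n+1}^3e^{\eta q_n}\|\J-\J_n\|\to0$, with $\eta=\eta(R)$. We do not treat that larger class here. Continuum versions of the two results are due to Young \cite{Y} and Gomez Solis \cite{GS}, respectively.

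\item Chen and Li \cite{CL} recently showed that $\beta^\pm_\varphi(p)=1$ for every $\varphi\in\mathcal S$ whose spectral measure has a nonzero absolutely continuous part. Their result does not provide the limit \eqref{eq:limit}.
\end{enumerate}
\end{remark}

\subsection{The Method}

The proofs in \cite{F,HGS} diagonalize each $\J_n$ by Floquet theory and start from the asymptotic velocity $Q_{\J_n}$ constructed in \cite{DLY}. They obtain a rate in \eqref{eq:limit} for $\J_n$ by bounding the measure of the set of quasimomenta at which two Floquet eigenvalues nearly collide. This uses lower bounds on band slopes and, in \cite{F}, a H\"older estimate for the density of states. They then prove that $Q_{\J_n}$ converges, interchange the limits in $n$ and $t$, and return to the Floquet fibers to bound $\|Q_{\J_n}\varphi\|$ from below.

We replace this spectral analysis by a commutator computation. Let $S$ denote the shift, $(S\varphi)_n=\varphi_{n+1}$. A $q$-periodic Jacobi matrix $\J$ with discriminant $\Delta$ satisfies
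\begin{equation}\label{eq:magic}
\Delta(\J)=S^q+S^{-q}.
\end{equation}
This is the easy direction of the \emph{magic formula} of Damanik, Killip, and Simon \cite[Theorem~3.1]{DKS}; we include a proof. Commuting \eqref{eq:magic} with $X$ shows that the velocity $V(t)$, averaged over $[0,t]$, obeys
\begin{equation}\label{eq:idea}
\tfrac1q\Delta'(\J)\,V(t)=i(S^q-S^{-q})+O(K^q/t)
\end{equation}
in operator norm, where $K$ depends only on $R$. The main term on the right does not depend on $t$, which will force $V(t)$ to converge. It is also a difference operator with a simple lower bound, which will force the limit to be injective. The operators $Q_{\J_n}$ never appear.

One may view \eqref{eq:idea} as a finite-time operator version of the classical relation $\Delta'(\lambda(\theta))\dot\lambda(\theta)=-2\sin\theta$ for Floquet eigenvalues, which underlies Last's bound on band slopes \cite{L}. From \cite{AK,DLY} we take the use of the averaged velocity. From \cite{F} we take the idea of comparing $\J$ with $\J_n$ for times between exponentials of $q_n$ and of $q_{n+1}$.

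\bigskip

Section~\ref{sec:velocity} proves the precise form of \eqref{eq:idea}, and Section~\ref{sec:proof} derives Theorem~\ref{t:main} from it. Appendix~\ref{sec:moments} proves the standard facts about domains and moments that we use.

\section{The Averaged Velocity}\label{sec:velocity}

Norms without a subscript refer to $\ell^2(\Z)$. For any Jacobi matrix $\J$, the commutator $A=i[\J,X]$ acts by
\[
(A\varphi)_n=i(a_n\varphi_{n+1}-a_{n-1}\varphi_{n-1}),
\]
so $A$ is self-adjoint and $\|A\|\le2\|\J\|$. Define the self-adjoint operators
\[
V_\J(t)\eqdef\frac1t\int_0^te^{is\J}Ae^{-is\J}\,\dd s,\qquad t>0.
\]
Since $i[\J,V_\J(t)]=t^{-1}(e^{it\J}Ae^{-it\J}-A)$, we have
\begin{equation}\label{eq:Vbounds}
\|V_\J(t)\|\le2\|\J\|,
\qquad
\big\|[\J,V_\J(t)]\big\|\le\frac{4\|\J\|}{t}.
\end{equation}
If $\J'$ is another Jacobi matrix and $A'=i[\J',X]$, then $\|A-A'\|\le2\|\J-\J'\|$, while Duhamel's formula gives $\|e^{is\J}-e^{is\J'}\|\le|s|\,\|\J-\J'\|$. The integrands defining $V_\J(t)$ and $V_{\J'}(t)$ thus differ in norm by at most $(4\|\J\|s+2)\|\J-\J'\|$, and so
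\begin{equation}\label{eq:duhamel}
\|V_\J(t)-V_{\J'}(t)\|\le2\big(\|\J\|t+1\big)\|\J-\J'\|.
\end{equation}

Periodicity enters the paper only through the next theorem, which compares $V_\J(t)$ with the self-adjoint difference operator
\[
D_q\eqdef i(S^q-S^{-q}).
\]

\begin{theorem}\label{t:periodic}
Let $\J\in\mathcal J(R)$ be $q$-periodic. There is a self-adjoint band matrix $B$, of norm at most $(5R^2)^q$ on both $\ell^2(\Z)$ and $\ell^\infty(\Z)$, such that
\[
\|BV_\J(t)-D_q\|\le\frac{(5R^2)^q}{t}\quad\text{for all }t>0.
\]
\end{theorem}

The matrix $B$ comes from the \emph{discriminant} of $\J$, which is the real polynomial
\[
\Delta(z)=\sum_{k=0}^qc_kz^k\eqdef\tr\big(T_q(z)\cdots T_1(z)\big),
\qquad
T_n(z)\eqdef\frac1{a_n}\begin{bmatrix}z-b_n&-1\\a_n^2&0\end{bmatrix}.
\]

\begin{lemma}\label{l:disc}
If $\J\in\mathcal J(R)$ is $q$-periodic, then \eqref{eq:magic} holds, and
\begin{equation}\label{eq:coeff}
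\sum_{k=1}^q|c_k|(3R)^{k-1}\le(5R^2)^q.
\end{equation}
\end{lemma}

\begin{proof}
Let $u:\Z\to\C$ be any solution of the difference equation $\J u=zu$. The vectors $w_n=(u_{n+1},a_nu_n)^\top$ satisfy $w_n=T_nw_{n-1}$. By periodicity, $M=T_{n+q}\cdots T_{n+1}$ has trace $\Delta(z)$, and $w_{n\pm q}=M^{\pm1}w_n$. Since $\det M=1$, we have $M+M^{-1}=\Delta(z)I$, whence $w_{n+q}+w_{n-q}=\Delta(z)w_n$. Thus the band matrix $\Delta(\J)-S^q-S^{-q}$ annihilates $u$.

Given a row of this matrix, pick $m$ to the left of its support, and take the solution with $u_{m-1}=0$ and $u_m=1$. For $k\ge0$, the entry $u_{m+k}$ is a polynomial in $z$ of degree exactly $k$. These polynomials are linearly independent, so the row vanishes. This proves \eqref{eq:magic}.

On matrix polynomials $\sum_kM_kz^k$, the norm $\sum_k\|M_k\|(3R)^k$ is submultiplicative, and each $T_n$ has norm at most $3R^2+R^2+R\le5R^2$. Taking traces gives $\sum_k|c_k|(3R)^k\le2(5R^2)^q$, which implies \eqref{eq:coeff}.
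\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:periodic}]
Put $B=q^{-1}\Delta'(\J)$. As $\J$ has norm at most $3R$ on $\ell^2(\Z)$ and on $\ell^\infty(\Z)$, the bounds on $B$ follow from \eqref{eq:coeff}.

Apply $i[\,\cdot\,,X]$ to \eqref{eq:magic}. The relation $[S^{\pm q},X]=\pm qS^{\pm q}$ and the Leibniz rule give the following identity of bounded band matrices:
\[
qD_q=\sum_{k=1}^qc_k\sum_{j=0}^{k-1}\J^{k-1-j}A\,\J^j.
\]
By periodicity, $D_q$ commutes with $\J$. Conjugating by $e^{is\J}$ and averaging over $s\in[0,t]$, we may therefore replace $A$ by $V=V_\J(t)$. Subtracting $qBV=\sum_kkc_k\J^{k-1}V$ then leaves
\[
q(D_q-BV)=\sum_{k=1}^qc_k\sum_{j=0}^{k-1}\J^{k-1-j}[V,\J^j].
\]
By \eqref{eq:Vbounds} and the Leibniz rule, $\|[V,\J^j]\|\le4jR^j/t$. Hence
\[
\|D_q-BV\|\le\frac1t\sum_{k=1}^q\frac{2k(k-1)}{q}\,|c_k|R^{k-1}.
\]
Since $2k(k-1)/q\le2(k-1)\le3^{k-1}$, the theorem follows from \eqref{eq:coeff}.
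\end{proof}

\section{Proof of Ballistic Transport}\label{sec:proof}

We shall transfer Theorem~\ref{t:periodic} from an approximant to $\J$ on each time interval $[t,2t]$, and conclude that $D_qV_\J$ is nearly constant there. To remove the factor $D_q$, we use a discrete form of Agmon's inequality, whose constant does not depend on $q$.

\begin{lemma}\label{l:agmon}
For all $q\ge1$ and $\psi\in\ell^2(\Z)$, one has $\|\psi\|_\infty^2\le2\|\psi\|\,\|D_q\psi\|$.
\end{lemma}

\begin{proof}
Fix $m\in\Z$ and let $x_j=\psi_{m+2jq}$. Since $x_j\to0$, the Cauchy--Schwarz inequality gives
\[
|\psi_m|^2=\sum_{j\ge0}\big(|x_j|^2-|x_{j+1}|^2\big)
\le\sum_{j\ge0}\big(|x_j|+|x_{j+1}|\big)|x_j-x_{j+1}|
\le2\|\psi\|\,\|D_q\psi\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $V=V_\J$ and $K=20R^2$, so that $e^{\eta_0}=K^8$. The letter $C$ denotes constants that depend only on $R$. After discarding finitely many approximants, we may assume that $\J_n\in\mathcal J(2R)$ and $\|\J-\J_n\|\le K^{-8q_{n+1}}$ for all $n$.

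Given $t\ge t_0\eqdef K^{4q_1}$, choose $n$ with
\[
K^{4q_n}\le t<K^{4q_{n+1}},
\]
so that $\|\J-\J_n\|\le t^{-2}$. Set $q=q_n$, and let $B$ be the matrix that Theorem~\ref{t:periodic} assigns to $\J_n\in\mathcal J(2R)$. Its norm on $\ell^2(\Z)$ and on $\ell^\infty(\Z)$ is at most $K^q\le t^{1/4}$. For $t\le s\le2t$, Theorem~\ref{t:periodic} and \eqref{eq:duhamel} yield
\begin{equation}\label{eq:key}
\|BV(s)-D_q\|\le\frac{t^{1/4}}{s}+t^{1/4}\,\frac{2(Rs+1)}{t^2}\le Ct^{-3/4}.
\end{equation}

\medskip

\noindent\textbf{Existence of the limit.}
Let $t\le s\le2t$ and $W=V(s)-V(t)$, so that $\|W\|\le4R$. Using \eqref{eq:key} at the times $s$ and $t$, we get $\|BW\|\le Ct^{-3/4}$. Taking adjoints in \eqref{eq:key}, we get $\|V(t)B-D_q\|\le Ct^{-3/4}$. Therefore
\[
\|D_qW\|\le\|V(t)\|\,\|BW\|+\|D_q-V(t)B\|\,\|W\|\le Ct^{-3/4}.
\]
Lemma~\ref{l:agmon} with $\psi=W\varphi$ now shows that
\begin{equation}\label{eq:cauchy}
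\big\|\big(V(s)-V(t)\big)\varphi\big\|_\infty\le Ct^{-3/8}\|\varphi\|
\quad\text{for all }\varphi\in\ell^2(\Z).
\end{equation}
This bound no longer refers to an approximant. Summing it over the intervals $[2^jt,2^{j+1}t]$, $j\ge0$, we see that it holds for all $s\ge t\ge t_0$, with a larger $C$.

Because $V(s)-V(t)$ is self-adjoint, \eqref{eq:cauchy} says that $\|(V(s)-V(t))\delta_m\|\le Ct^{-3/8}$ for every standard basis vector $\delta_m$. Thus each $V(t)\delta_m$ converges in $\ell^2(\Z)$ as $t\to\infty$. Since $\|V(t)\|\le2R$, the operators $V(t)$ converge strongly to a bounded self-adjoint operator $Q_\J$. By Proposition~\ref{p:moments}(a), we have $t^{-1}X_\J(t)=t^{-1}X+V(t)$ on $D(X)$, and \eqref{eq:limit} follows.

\medskip

\noindent\textbf{Injectivity.}
Suppose that $\varphi\in\ell^2(\Z)$ and $Q_\J\varphi=0$. Sending $s\to\infty$ in \eqref{eq:cauchy} gives $\|V(t)\varphi\|_\infty\le Ct^{-3/8}\|\varphi\|$. By \eqref{eq:key} and the bound for $B$ on $\ell^\infty(\Z)$,
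\[
\|D_q\varphi\|_\infty\le t^{1/4}\|V(t)\varphi\|_\infty+Ct^{-3/4}\|\varphi\|\le Ct^{-1/8}\|\varphi\|.
\]
In particular, $|\varphi_m|\le|\varphi_{m+2q}|+Ct^{-1/8}\|\varphi\|$ for each $m\in\Z$. As $t\to\infty$, the period $q$ tends to infinity too, so both terms on the right tend to zero. Hence $\varphi=0$.

The assertion about $\beta^\pm_\varphi(p)$ now follows from Proposition~\ref{p:moments}(b).
\end{proof}

\appendix

\section{Moment Estimates}\label{sec:moments}

The following facts are standard and have nothing to do with periodicity. See \cite{DLY} for the integral formula, and \cite{RS,GS} for continuum versions of the upper bound and of the interpolation step.

\begin{prop}\label{p:moments}
Let $\J$ be a Jacobi matrix.
\begin{enumerate}
\item[(a)] The group $e^{-it\J}$ preserves $D(X)$, and $X_\J(t)=X+tV_\J(t)$ on $D(X)$ for $t>0$.
\item[(b)] If $\varphi\in\mathcal S$ and $\liminf_{t\to\infty}t^{-1}\|X_\J(t)\varphi\|>0$, then $\beta^\pm_\varphi(p)=1$ for all $p>0$.
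\end{enumerate}
\end{prop}

\begin{proof}
Let $k\ge1$ be an integer. The matrix $[\J,X^k]$ is tridiagonal, with zero diagonal and off-diagonal entries $\pm a_n((n+1)^k-n^k)$. Thus
\[
\|[\J,X^k]\psi\|\le C_k\big(\|\psi\|+\|X^{k-1}\psi\|\big),
\]
and $\J$ is bounded on $D(X^k)$ with the graph norm. The power series of $e^{-it\J}$ therefore converges in the algebra of bounded operators on that space. Differentiating in $t$ and integrating, we obtain
\[
e^{it\J}X^ke^{-it\J}\varphi=X^k\varphi+\int_0^te^{is\J}\,i[\J,X^k]\,e^{-is\J}\varphi\,\dd s,
\qquad\varphi\in D(X^k).
\]
The case $k=1$ is (a). By induction on $k$, the formula also gives $\|X^ke^{-it\J}\varphi\|=O((1+t)^k)$ for $\varphi\in\mathcal S$ and $t\ge0$.

For (b), normalize $\|\varphi\|=1$ and write $|X|^p_\varphi(t)=1+t^pm_p(t)$, where
\[
m_p(t)=\sum_{n\in\Z}|n/t|^p\,\big|(e^{-it\J}\varphi)_n\big|^2,\qquad t\ge1.
\]
We have just seen that each $m_{2k}$ is bounded, and $\liminf_{t\to\infty}m_2(t)>0$ by hypothesis. Since $m_p(t)^{1/p}$ is nondecreasing in $p$, every $m_p$ is bounded, and $\liminf_{t\to\infty}m_p(t)>0$ for $p\ge2$. The Cauchy--Schwarz inequality $m_2^2\le m_p\,m_{4-p}$ extends the latter conclusion to $0<p<2$. So $|X|^p_\varphi(t)$ is comparable to $t^p$ for large $t$, which proves (b).
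\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} J.~Asch, A.~Knauf, Motion in periodic potentials, \emph{Nonlinearity} \textbf{11} (1998), 175--200.

\bibitem{CL} C.~Chen, Y.~Li, Pointwise ballistic transport for one-dimensional Jacobi operators, preprint, arXiv:2612.48159.

\bibitem{DKS} D.~Damanik, R.~Killip, B.~Simon, Perturbations of orthogonal polynomials with periodic recursion coefficients, \emph{Ann.\ of Math.} \textbf{171} (2010), 1931--2010.

\bibitem{DLY} D.~Damanik, M.~Lukic, W.~Yessen, Quantum dynamics of periodic and limit-periodic Jacobi and block Jacobi matrices with applications to some quantum many body problems, \emph{Comm.\ Math.\ Phys.} \textbf{337} (2015), 1535--1561.

\bibitem{DMY} D.~Damanik, T.~Malinovitch, G.~Young, What is ballistic transport?, \emph{J.\ Spectr.\ Theory} \textbf{16} (2026), 995--1032.

\bibitem{F} J.~Fillman, Ballistic transport for limit-periodic Jacobi matrices with applications to quantum many-body problems, \emph{Comm.\ Math.\ Phys.} \textbf{350} (2017), 1275--1297; arXiv:1603.01173.

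\bibitem{GS} M.~Gomez Solis, Two-scale band geometry and ballistic transport for limit-periodic Schr\"odinger operators, preprint, arXiv:2611.01303.

\bibitem{HGS} R.~Han, M.~Gomez Solis, On the ballistic transport for limit-periodic Jacobi matrices, preprint, arXiv:2509.16787.

\bibitem{L} Y.~Last, On the measure of gaps and spectra for discrete 1D Schr\"odinger operators, \emph{Comm.\ Math.\ Phys.} \textbf{149} (1992), 347--360.

\bibitem{RS} C.~Radin, B.~Simon, Invariant domains for the time-dependent Schr\"odinger equation, \emph{J.\ Differential Equations} \textbf{29} (1978), 289--296.

\bibitem{Y} G.~Young, Ballistic transport for limit-periodic Schr\"odinger operators in one dimension, \emph{J.\ Spectr.\ Theory} \textbf{13} (2023), 451--489.

\end{thebibliography}

\end{document}
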